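\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf \Omega}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\title{Integrable Couplings by Field-Dependent Multi-Scale Perturbations:\\
A General Construction and a Classification for the KdV Hierarchy in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The multi-scale construction of integrable couplings is extended by letting the independent variables be shifted by transverse derivatives of potentials of conservation laws. This gives local integrable couplings of every order and in any number of dimensions, with local Hamiltonian formulations under explicit conditions. For the KdV equation, all first-order polynomial couplings in $2+1$ dimensions are classified, up to their $1+1$ dimensional part. No Hamiltonian structure and no bound on the differential order are assumed. One higher symmetry implies a whole hierarchy, and the list consists of the known bi-scale coupling, a translation and three infinite families. A substitution reduces every multi-scale coupling to $1+1$ dimensions, whereas no nontrivial member of the three families can be so reduced.
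\end{abstract}

\section{Introduction}

An integrable coupling of an integrable system $u_t=K(u)$ is a larger integrable system which contains it as a sub-system. Ma \cite{Ma} developed a general way of producing such couplings, following work with Fuchssteiner \cite{MF}. One inserts $\hat u_N=\sum_{i=0}^N\ve^i\eta_i$ into a perturbed system $u_t=K(u,\ve)$ and keeps the powers of $\ve$ up to $\ve^N$. The result is called the $N$-th order perturbation system. The main result of \cite{Ma} is that symmetries, Hamiltonian formulations and other integrable properties survive even when the $\eta_i$ depend on slow variables $y_j=\ve^jx$; see also \cite{Ma2}. For the KdV equation and $N=1$, this gives
\begin{equation}\label{coup}
u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+6(uv)_x+S(u)
\end{equation}
with $S=3u_{xxy}+6uu_y$, a system studied further by Sakovich \cite{Sak}.

This leaves two questions: {\it which sources $S$ make (\ref{coup}) integrable, and which of the resulting couplings really depend on the additional dimension?} We answer both for all differential polynomials $S$ whose terms contain $y$-derivatives (Theorems \ref{class} and \ref{red}). Up to a translation and trivial terms, the source above turns out to be the only one from which the $y$-derivatives can be removed. Infinitely many independent integrable sources remain, for example
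\begin{equation}\label{ex}
(u_y^2)_{xx},\qquad (u_{xx}u_{yy})_x-2u_xu_y^2,\qquad
\bigl(u_y(u_{xxx}+6uu_x)_y\bigr)_x .
\end{equation}
We also extend the general construction of \cite{Ma}, at every order $N$, so that it produces couplings of this kind (Theorems \ref{all} and \ref{ham}).

Let us describe the related work. Later constructions of couplings by semi-direct sums \cite{MXZ} or Frobenius algebras \cite{SZ} do not add space variables. Shifting an independent variable by a potential is a known device. In $1+1$ dimensions it occurs in Kodama's normal form \cite{Ko,KM} and in the bilocal and $T\bar T$-type deformations \cite{BBL,SmZ,CNT}, from which we borrow the idea of a flow in $\ve$. Shifts of new variables by undifferentiated potentials give the deformations of Lou, Hao and Jia \cite{LHJ}, whose integrability was proved by Casati and Zhang \cite{CZ}. To first order these are the terms $u_yw_a$ in our list. The classification uses the symbolic method and a divisibility argument of Sanders and Wang \cite{SW}, together with resonance conditions in the spirit of Zakharov and Schulman \cite{ZS}. The classifications in \cite{SW,MNW} concern $1+1$ dimensions, and that in \cite{CCS} concerns Poisson brackets. We know of no earlier classification of the couplings (\ref{coup}) in $2+1$ dimensions.

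We now fix the notation. Let $\cA$ be the algebra of differential polynomials, with constant real coefficients, in the components of $u(x,y)$. Its elements are called local. The variable $y$ may be a vector in Section 2 and is a scalar in Section 3. A prime denotes the Gateaux derivative, a dagger the adjoint, and $[F,H]=F'[H]-H'[F]$ for vector fields.

\begin{definition}
A hierarchy consists of local vector fields $K_i$, densities $h_a$ and fluxes $\Omega_{ai}$, all free of $y$-derivatives and vanishing at $u=0$, such that $[K_i,K_j]=0$ and $\pa_ih_a=\pa_x\Omega_{ai}$. Here $\pa_i$ is the derivative along $K_i$.
\end{definition}

\begin{definition}
An $N$-th order perturbation system is reducible if a substitution $\hat u_N\mapsto\hat u_N+\sum_{i\ge1}\ve^iF_i(\hat u_N)$ turns it into a system without $y$-derivatives. The $F_i$ are differential polynomials whose coefficients may be arbitrary smooth functions of $x,y,t$.
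\end{definition}

Section 2 contains the general construction. Section 3 treats the KdV hierarchy, and Section 4 gives some concluding remarks.

\section{Integrable couplings by field-dependent perturbations}

\subsection{Candidates for integrable couplings}

The slow variables of \cite{Ma} replace $\pa_x$ by $\pa_x+\Lambda$, where $\Lambda=\sum_j\ve^j\pa_{y_j}$. The operator $e^{-x\Lambda}$ respects products and satisfies $(\pa_x+\Lambda)e^{-x\Lambda}=e^{-x\Lambda}\pa_x$. Hence {\it every multi-scale perturbation system of a $1+1$ dimensional system is reducible}. To obtain something different, we replace $x$ by a function of the fields.

The difference $\pa_j\Omega_{ai}-\pa_i\Omega_{aj}$ is annihilated by $\pa_x$ and vanishes at $u=0$, so it is zero. We may therefore adjoin potentials $w_a$ with $\pa_xw_a=h_a$ and $\pa_iw_a=\Omega_{ai}$. For a field $X$ involving the $w_a$ or $x$, we put $[K_j,X]=(K_j'-\pa_j)X$.

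\begin{lemma}\label{first}
Let $\sigma$ be a local symmetry of all $K_j$, and let $g$ be either $x$ or $\varphi(\pa_y)w_a$ with a polynomial $\varphi$. Then the fields $K_j+\ve[K_j,g\sigma]$ are local and commute modulo $\ve^2$.
\end{lemma}
\pf Since $\sigma$ is a symmetry,
\begin{equation}\label{B}
[K_j,g\sigma]=B_j(g)\sigma,\qquad B_j(g)=K_j'\circ g-gK_j'-(\pa_jg).
\end{equation}
The operator $B_j(g)$ involves $g$ only through $\pa_jg$ and $x$-derivatives of positive order, and these are local. Linearizing $[K_i,K_j]=0$ shows that the operators $K_j'-\pa_j$ commute, which gives the second assertion. \eop

The choice $g\sigma=xu_y$ gives the first-order bi-scale system of \cite{Ma}.

\subsection{Couplings of arbitrary order}

\begin{theorem}\label{all}
Take a hierarchy and polynomials $\varphi_{ia}(\pa_y)$, finitely many of which are nonzero. Put $W_i=\sum_a\varphi_{ia}w_a$ and $X=\sum_iW_iK_i$. Then there are power series with local coefficients
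\[K_j(\ve)=K_j+\ve[K_j,X]+\cdots,\qquad h_a(\ve)=h_a+\cdots,\]
such that the $K_j(\ve)$ commute and each $h_a(\ve)$ is a conserved density of all of them.
\end{theorem}
\pf We deform all the symmetries $g(y)K_j$ at once. The unknowns are $h_a(\ve)$ and differential operators $\bK_i$, $\bO_{ai}$ in $y$ with coefficients in $\cA[[\ve]]$. At $\ve=0$ they are $h_a$, $K_i$ and $\Omega_{ai}$.

Let $\cB$ be the polynomial algebra, over the smooth functions of $y$, in the derivatives of $u$ and the $y$-derivatives of the $w_a$. We use derivations of $\cB[[\ve]]$ which commute with $\pa_y$ and annihilate functions of $y$. In this proof and the next, brackets are commutators of derivations. Let $D$ extend $\pa_x$ by $Dw_a=h_a(\ve)$. For $f\in\cB[[\ve]]$ define
\[T_i[f]\,\pa_x^\nu u=D^\nu(\bK_if),\qquad T_i[f]\,w_a=\bO_{ai}f,\qquad \cX=\sum_iT_i[W_i].\]
For every function $g(y)$ we require
\begin{equation}\label{flow}
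\pa_\ve h_a=[\cX,D]w_a,\qquad \pa_\ve\bK_jg=[\cX,T_j[g]]u,\qquad \pa_\ve\bO_{aj}g=[\cX,T_j[g]]w_a .
\end{equation}
Suppose that the unknowns have been found and are local modulo $\ve^{n+1}$, that (\ref{flow}) holds modulo $\ve^n$, and that
\begin{equation}\label{rel}
[D,T_j[g]]\equiv0,\qquad [T_i[f],T_j[g]]\equiv0\pmod{\ve^{n+1}}
\end{equation}
for all $f(y)$, $g(y)$. This is true for $n=0$.

Let $E$ be the derivation which annihilates the derivatives of $u$ and sends $w_b$ to $\delta_{ab}f(y)$. It commutes with $D$ and $T_j[g]$, and $[E,\cX]=\sum_iT_i[\varphi_{ia}f]$. By (\ref{rel}), it annihilates the right-hand sides of (\ref{flow}) modulo $\ve^{n+1}$. Since $a$ and $f$ are arbitrary, these right-hand sides contain no potentials to that order. So (\ref{flow}) determines local coefficients of $\ve^{n+1}$.

Now put $\cD=\pa_\ve-\cX$ and work modulo $\ve^{n+1}$. The definitions and (\ref{flow}) give $[\cD,D]\equiv0$, and show that $[\cD,T_j[g]]$ annihilates $u$ and the $w_a$. The derivation $R=[D,T_j[g]]$ annihilates every derivative $z$ of $u$, so that
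\[[D,[\cD,T_j[g]]]z\equiv[\cD,R]z=-R\cD z\equiv0 .\]
Induction on the order of $z$ gives $[\cD,T_j[g]]\equiv0$. By the Jacobi identity, $\cD$ then commutes modulo $\ve^{n+1}$ with both brackets in (\ref{rel}). Each of them has the form $\ve^{n+1}R_0+\cdots$, and so its commutator with $\cD$ is $(n+1)\ve^nR_0+\cdots$. Thus $R_0=0$, which completes the induction. Finally, take $K_j(\ve)=\bK_j1$. \eop

\begin{theorem}\label{ham}
Assume further that $K_a=J\frac{\delta}{\delta u}\int h_a$ for a local Hamiltonian operator $J$ in $x$, that the $h_a$ have no linear terms, and that $\varphi_{ab}^\dagger=-\varphi_{ba}$. Then, after a local field is added to $X$, the series can be chosen with $K_a(\ve)=J\frac{\delta}{\delta u}\int h_a(\ve)$.
\end{theorem}
\pf The equations (\ref{flow}) prescribe $\bK_a$ only on functions of $y$. The previous proof remains valid if local terms ending in $\pa_x$ are added to $\bK_a$ at each order, with $\pa_x$ acting as $D$. We show inductively that $\bK_a=Jh_a'^\dagger$ is a permissible choice, where now $h_a=h_a(\ve)$. By (\ref{flow}), all unknowns continue to vanish at $u=0$. We compute modulo $\ve^{n+1}$ and sum over $a$ and $b$.

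Fix $c$ and $g(y)$, and put $T=T_c[g]$, $G=\bK_cg$ and $\omega_a=\bO_{ac}g$. By (\ref{rel}),
\[h_c'Jh_a'^\dagger=\pa_x\circ\bO_{ca}+V_{ca}\circ\pa_x\]
with a local operator $V_{ca}$ vanishing at $u=0$. Taking adjoints gives $\pa_xV_{ca}^\dagger g=\pa_x\omega_a$, and hence $V_{ca}^\dagger g=\omega_a$. The first equation of (\ref{flow}) reads $\pa_\ve h_c=V_{ca}\varphi_{ab}h_b$. So $h_c$ acquires no linear term, and
\[\pa_\ve\int gh_c=\int\omega_a\varphi_{ab}h_b .\]

On the other hand, $\cX u=J\alpha$ with $\alpha=h_a'^\dagger W_a$. Since $G$ is Hamiltonian, $T(J)=G'J+JG'^\dagger$. Also $T(h_a')+h_a'G'=(Th_a)'=\pa_x\circ\omega_a'$. Therefore
\[\pa_\ve G=-J(T\alpha+G'^\dagger\alpha)
=J\bigl(\omega_a'^\dagger\varphi_{ab}h_b-h_a'^\dagger\varphi_{ab}\omega_b\bigr)
=J\frac{\delta}{\delta u}\int\omega_a\varphi_{ab}h_b .\]
The last two formulas give $\bK_cg=Jh_c'^\dagger g$ at the next order. \eop

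Truncate these series after $\ve^N$. By Theorems 2.5 and 2.8 of \cite{Ma}, passing to the $N$-th order perturbation systems preserves commutators and Hamiltonian formulations. We thus obtain, for every $N$, a hierarchy of commuting local couplings, which are Hamiltonian under the assumptions of Theorem \ref{ham}. The slow variables of \cite{Ma} may be used in this last step, and the multi-scale systems of the hierarchy are then the case $\varphi_{ia}=0$.

\section{Application to the KdV hierarchy}

Let $\Phi=\pa_x^2+4u+2u_x\pa_x^{-1}$ and $K_j=\Phi^ju_x$, so that $K_1=u_{xxx}+6uu_x$. Give $u$, $\pa_x$, $\pa_y$ the weights $2,1,0$. Choose homogeneous densities $h_0=u$, $h_1=u^2,\dots$ with gradients $\gamma_a=(\Phi^\dagger)^a1$, and without linear terms for $a\ge1$.

The $y$-degree of a monomial is its number of $y$-derivatives, and $\cA_+$ is the span of the monomials of positive $y$-degree. The flow $K_n$ lifts to a symmetry $(K_n,K_n'[v]+S_n(u))$ of (\ref{coup}) exactly when
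\begin{equation}\label{coc}
[K_1,S_n]=[K_n,S].
\end{equation}
This condition is linear and splits according to weight and $y$-degree. Its part of $y$-degree zero is a $1+1$ dimensional problem, and so we take $S\in\cA_+$. A source $[K_1,F]$ with local $F$ is called trivial, because $v\mapsto v+F$ removes it.

\subsection{A further family of couplings}

Lemma \ref{first} applies with $\sigma=K_i$ and with $\sigma=u_y$. One more family is needed. It is known \cite{MN} that $\Phi^m-2\sum_{i+a=m-1}K_i\pa_x^{-1}\gamma_a$ is a differential operator with local coefficients. Since $\gamma_au_y-\pa_yh_a\in\pa_x\cA$, the nonlocal symmetries $\Phi^mu_y$ of the hierarchy satisfy
\begin{equation}\label{Phim}
\Phi^mu_y\equiv2\sum_{i+a=m-1}K_i\,w_{a,y}\pmod{\cA}.
\end{equation}

\begin{lemma}\label{Z}
For $m\ge0$ let
\[Z_m=\sum_{i+b=m}w_{b,y}\,\Phi^iu_y-\sum_{i+a+b=m-1}w_{a,y}w_{b,y}K_i .\]
The fields $K_j+\ve[K_j,Z_m]$ are local and commute modulo $\ve^2$.
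\end{lemma}
\pf The operator $B_j(w_{b,y})$ of (\ref{B}) has local coefficients and differentiates only in $x$. Up to an operator with local coefficients, $B_j(w_{a,y}w_{b,y})$ equals $w_{a,y}B_j(w_{b,y})+w_{b,y}B_j(w_{a,y})$. By (\ref{Phim}), the bracket of $K_j$ with either sum is therefore $2\sum_{i+a+b=m-1}w_{a,y}B_j(w_{b,y})K_i$ modulo $\cA$. These terms cancel in $[K_j,Z_m]$. Commutativity follows as in Lemma \ref{first}. \eop

\subsection{Symbols and a normal form}

The symbol $F^{(d)}(p_1,\dots,p_d)$ of a field $F$, where $p_i=(k_i,l_i)$, is the coefficient of $\xi_1\cdots\xi_d$ in $F(\sum\xi_ie^{k_ix+l_iy})$ at $x=y=0$. We have
\begin{equation}\label{prod}
F'[H](p_1,\dots,p_d)=\sum_{\emptyset\ne I\subset\{1,\dots,d\}}
F\Bigl(\sum_{i\in I}p_i,(p_j)_{j\notin I}\Bigr)H\bigl((p_i)_{i\in I}\bigr).
\end{equation}
This formula defines a Lie bracket on sequences $(F^{(d)})_{d\ge1}$ of symmetric rational functions, and also on sequences of arbitrary symmetric functions. The fields $w_a$ and $Z_m$ have rational symbols.

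For a linear field with symbol $f$, we have $[f,H]=\Delta f\cdot H$, where $\Delta f=f(\sum p_i)-\sum f(p_i)$. In particular, the linear part of $K_j$ acts as multiplication by
\[G_j=\Bigl(\sum k_i\Bigr)^{2j+1}-\sum k_i^{2j+1}.\]
For $d=2$ and $d=3$, the polynomial $G_1$ equals $3k_1k_2(k_1+k_2)$ and $3(k_1+k_2)(k_2+k_3)(k_3+k_1)$, respectively, and it divides every $G_j$.

\begin{lemma}[cf.\ \cite{SW}]\label{cop}
For $d\ge4$ and $n\ge2$, the polynomials $G_1$ and $G_n$ are coprime.
\end{lemma}
\pf Put $k_0=-\sum k_i$. At a singular point of the complex projective cubic $G_1=0$ we have $k_0^2=\dots=k_d^2$, so there are finitely many such points. Two components would meet in dimension at least $d-3\ge1$. Hence $G_1$ is irreducible. At $(k_0,\dots,k_d)=(1,5,9,-7,-8,0,\dots,0)$ we have $G_1=0$ and $G_n\ne0$, because $9^\nu>7^\nu+8^\nu$ for $\nu\ge5$. \eop

Let $W=2/(k_1k_2)$. From $[K_1,K_j]=0$ we get $K_j^{(2)}=G_jW$, so that $e^{\mathrm{ad}\,W}K_j$ has no quadratic part. For a quadratic field $H=3(k_1+k_2)P$,
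\begin{equation}\label{WH}
[W,H]=6\sum_{\rm cyclic}\Bigl(\frac{P(p_1,p_2)}{k_3}-\frac{k_1+k_2+k_3}{k_1k_2}P(p_1+p_2,p_3)\Bigr).
\end{equation}
We shall evaluate symbols at the point
\begin{equation}\label{pt}
p_1=(q,l_1),\quad p_2=(-q,l_2),\quad p_3=(k,l),
\end{equation}
with generic $k$ and $q$, and we write $s=l_1+l_2$.

\begin{lemma}\label{nf}
The Lie algebra of arbitrary symbols has an automorphism $F\mapsto\bar F$ with the following properties for $j\ge1$.

(a) $\bar K_j$ vanishes wherever $G_1\neq0$ and wherever $\sum k_i=0$.

(b) $\bar K_j^{(2)}(0,k)=c_j(k)$ and $\bar K_j^{(3)}(q,-q,k)=N_j(k,q)$, where
\[c_j(k)=2(2j+1)k^{2j-1},\qquad N_j(k,q)=4(2j+1)k\,\frac{k^{2j-2}-q^{2j-2}}{k^2-q^2}.\]

(c) The lowest-degree part of $F$ is unchanged, and $\bar F^{(2)}=F^{(2)}$ where $G_1=0$. If $F^{(1)}=0$ and $F^{(2)}=3(k_1+k_2)P$, then at (\ref{pt})
\begin{equation}\label{C}
\bar F^{(3)}=F^{(3)}+\frac6q\bigl(P(p_1,p_2+p_3)+P(p_2,p_3)-P(p_2,p_1+p_3)-P(p_1,p_3)\bigr).
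\end{equation}
\end{lemma}
\pf Apply $e^{\mathrm{ad}\,U_2},e^{\mathrm{ad}\,U_3},\dots$ in turn. Here $U_d$ is zero where $G_1=0$, and elsewhere it is the current part of $K_1$ of degree $d$ divided by $G_1$. Then $\bar K_1$ vanishes where $G_1\ne0$.

In each term of (\ref{prod}), the value of $G_1$ is the sum of its values on the two factors. Hence the part of $\bar K_j$ supported on $G_1\ne0$ commutes with $\bar K_1$. Its lowest-degree term is annihilated by $G_1$, so this part is zero. The symbols vanishing at $\sum k_i=0$ form a subalgebra which contains the $K_j$, and hence the $U_d$. This proves (a).

We have $U_2=W$ where $G_1\neq0$. So at (\ref{pt}) the bracket $[U_2,H]$ is the sum (\ref{WH}) with its displayed term omitted. This gives (c). The value $c_j$ follows from $K_j^{(2)}=G_jW$.

Finally, the cubic part of $e^{\mathrm{ad}\,W}K_j$ is $A_j=K_j^{(3)}+\frac12[W,K_j^{(2)}]$, and commutativity gives $A_j=(G_j/G_1)A_1$. At (\ref{pt}),
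\[A_1=\frac{6(k^2+q^2)}{kq^2},\qquad \frac{G_j}{G_1}=\frac{(2j+1)(k^{2j}-q^{2j})}{3(k^2-q^2)},\]
and the omitted term of $[W,K_j^{(2)}]$ is $4(2j+1)(k^{2j}+q^{2j})/(kq^2)$. Subtracting half of it from $A_j$ gives $N_j$. \eop

We shall use (a) through the following rule. At a point where $G_1=0$, only subsets $I$ on which $G_1=0$ contribute to $[\bar K_j,\bar F]$. At the points used below, these are the subsets in which at most one wave number $k_i$ remains after zeros and opposite pairs are deleted. Note also that $N_1=0$ and $c_1(k)=6k$.

\subsection{Classification of the $2+1$ dimensional couplings}

\begin{theorem}\label{class}
For $S\in\cA_+$ the following statements are equivalent.

(i) Equation (\ref{coc}) has a local solution $S_n$ for one $n\ge2$.

(ii) All flows $K_j$ lift to commuting local symmetries $(K_j,K_j'[v]+S_j(u))$ of (\ref{coup}).

(iii) There are $F\in\cA_+$ and constants, finitely many of them nonzero, such that
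\begin{gather*}
S=b\,u_y+c\,(3u_{xxy}+6uu_y)+[K_1,F+X],\\
X=\sum_{i,a\ge0,\ \nu\ge1}\alpha_{ia\nu}K_i\,\pa_y^\nu w_a
+\sum_{a,\nu\ge0}\beta_{a\nu}u_y\,\pa_y^\nu w_a+\sum_{m\ge1}\zeta_mZ_m .
\end{gather*}
Such a source is trivial if and only if $\alpha_{ia1}$ depends only on $i+a$ and all the other constants vanish.
\end{theorem}
\pf Since $[K_1,xu_y]=3u_{xxy}+6uu_y$, Lemmas \ref{first} and \ref{Z} show that (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). We may take $S$ and $S_n$ homogeneous in weight and of $y$-degree $\rho\ge1$. We shall subtract sources of the form (iii), of the same weight and $y$-degree, until nothing remains. Each subtraction preserves (i). We write $S_1=S$.

\medskip
{\it Step 1: the linear part.} Let $f_j$ be the linear symbol of $S_j$. Evaluating $[\bar K_n,\bar S]=[\bar K_1,\bar S_n]$ at (\ref{pt}) gives
\begin{equation}\label{three}
N_n(k,q)\,\Delta f_1=c_n(k)S^{(2)}(p_1,p_2)-6kS_n^{(2)}(p_1,p_2).
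\end{equation}
Suppose that $f_1$ is a nonzero multiple of $k^\nu l^\rho$. The right-hand side does not depend on $l$, so $\rho=1$. It is odd in $k$ and of degree at most $2n-1$, whereas $N_n$ is odd of degree $2n-3$. Hence $\nu=0$ or $\nu=2$. Subtracting a multiple of $u_y$ or of $3u_{xxy}+6uu_y$, we reach $f_1=0$.

Since $n\ge2$, equation (\ref{three}) now gives $S^{(2)}(p_1,p_2)=0$ at (\ref{pt}). Thus
\[S^{(2)}=3(k_1+k_2)P\]
with a symmetric polynomial $P$. The quadratic part of (\ref{coc}) shows that $W\Delta f_n$ is a polynomial, so $\Delta f_n=0$ at $k_1=0$. Putting also $l_2=0$ gives $f_n(k,l)=f_n(0,l)$. As $S_n$ has weight at least $4$, we get $f_n=0$.

Let $\mu+5$ be the weight of $S$. If $\mu<0$, then $S=0$. Otherwise $P$ has degree $\mu$ in $k_1,k_2$.

\medskip
{\it Step 2: the other symmetries.} Dividing by $G_1$ in each degree, we find a rational field $Y$ without linear part such that $[K_1,Y]=S$. The difference $S_n-[K_n,Y]$ commutes with $K_1$ and has no linear part, so it is zero. Put $S_j=[K_j,Y]$ for all $j\ge1$. Then $[K_i,S_j]=[K_j,S_i]$.

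We claim that all symbols of $S_j$ are polynomials. First, $S_j^{(2)}=(G_j/G_1)S^{(2)}$ is a polynomial divisible by $k_1+k_2$. If the claim holds below degree $d$, then $G_1S_j^{(d)}$ and $G_nS_j^{(d)}$ are polynomials. For $d\ge4$, Lemma \ref{cop} applies. For $d=3$, conjugation by $e^{\mathrm{ad}\,W}$ gives
\[S_j^{(3)}+[W,S_j^{(2)}]=(G_j/G_1)\bigl(S^{(3)}+[W,S^{(2)}]\bigr).\]
By (\ref{WH}), $k_1k_2k_3S_j^{(3)}$ is a polynomial. Since $k_1k_2k_3$ is coprime to $G_1$, the claim follows.

\medskip
{\it Step 3: the condition in degree five.} Let $C(k,q;l_1,l_2,l)$ be the value of $\bar S^{(3)}$ at (\ref{pt}). By (\ref{C}), $qC$ is a polynomial. Moreover, $C$ is invariant under
\[\iota:(q,l_1,l_2)\mapsto(-q,l_2,l_1).\]
Add to (\ref{pt}) the arguments $(r,l_1')$ and $(-r,l_2')$ with generic $r$, and put $s'=l_1'+l_2'$. Define
\begin{align*}
E={}&\frac1{k^2-r^2}\bigl(C(k,q;l_1,l_2,l+s')-C(k,q;l_1,l_2,l)\\
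&\qquad\qquad-C(r,q;l_1,l_2,l_1')-C(-r,q;l_1,l_2,l_2')\bigr),\\
D={}&\frac qk\bigl(C(k,q;l_1+s',l_2,l)-C(k,q;l_1,l_2+s',l)\bigr).
\end{align*}
A star will denote the exchange $(q,l_1,l_2)\leftrightarrow(r,l_1',l_2')$.

We evaluate $[\bar K_j,\bar S]=[\bar K_1,\bar S_j]$ at these five arguments. The quadratic parts of all four fields vanish on opposite pairs, so subsets $I$ of two elements contribute nothing. The only admissible subset of four elements is $\{q,-q,r,-r\}$. There $\bar K_j$ vanishes, and $\bar S_j$ takes a value $Q_j$ independent of $k$ and $l$. The admissible triples consist of an opposite pair and one more argument. Collecting the terms, we obtain
\[c_j(k)Q_1-\Gamma_j-\Gamma_j^*=6kQ_j,\qquad
\Gamma_j=N_j(k,r)(k^2-r^2)E+\frac kqN_j(q,r)D .\]
After division by $4(2j+1)k$, this becomes
\begin{multline*}
k^{2j-2}\bigl(E+E^*-\tfrac12Q_1\bigr)\\
=r^{2j-2}E+q^{2j-2}E^*-\frac{q^{2j-2}-r^{2j-2}}{q^2-r^2}(D+D^*)-\frac{3Q_j}{2(2j+1)} .
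\end{multline*}
The degree in $k$ of the right-hand side is bounded independently of $j$. Hence the bracket on the left vanishes. Taking then $j=2$, we get
\begin{equation}\label{five}
E+E^*=\tfrac12Q_1,\qquad D+D^*=r^2E+q^2E^*-\tfrac3{10}Q_2 .
\end{equation}

Since $E^*$ has no pole at $k=r$, the numerator of $E$ vanishes there. This says that $C=C_0+C_1l$, where $C_0$ and $C_1$ do not depend on $l$, $C_0$ is odd in $k$, and $C_1$ is even in $k$. Consequently
\[E=s'\,\frac{C_1(k,q;l_1,l_2)-C_1(r,q;l_1,l_2)}{k^2-r^2}.\]
Suppose that $C_1$ has degree at least $4$ in $k$, with leading coefficient $\theta$. Then (\ref{five}) gives $s'\theta+s\theta^*=0$. Putting $r=q$ and $l_i'=l_i$ gives $\theta=0$, a contradiction. So $E$ is independent of $k$ and $l$, and by (\ref{five}) so is $D+D^*$.

Now let $\theta(q;l_1,l_2)$ be the coefficient in $C$ of any monomial in $k,l$ other than $k$ itself. Its contribution to $D+D^*$ must vanish. At $r=q$, $l_i'=l_i$, this gives
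\[\theta(q;l_1+s,l_2)=\theta(q;l_1,l_2+s).\]
Thus, on each line where the sum of its last two arguments is a nonzero constant, the polynomial $\theta$ is periodic and hence constant. So $\theta$ depends on $l_1,l_2$ only through $s$. By $\iota$-invariance it is even in $q$, and so it has no pole at $q=0$. We have proved that
\begin{equation}\label{form}
C=k\,\eta(q;l_1,l_2)+\psi(k,q)s^\rho+\bigl(k^2\chi_2(q)+\chi_0(q)\bigr)s^{\rho-1}l .
\end{equation}
Here $\eta$ is $\iota$-invariant, the polynomials $\psi,\chi_0,\chi_2$ are even in $q$, and $\psi$ is odd in $k$. Steps 2 and 3 apply again after each later subtraction.

\medskip
{\it Step 4: the quadratic part.} Write $P((0,l_0),(k,l))=k^\mu\pi(l_0,l)$. Comparing the residues of (\ref{C}) and (\ref{form}) at $q=0$, we see that
\[\tau=\pi(l_1,l+l_2)-\pi(l_1,l)-\pi(l_2,l+l_1)+\pi(l_2,l)\]
does not depend on $l$, and that $\tau=0$ unless $\mu=1$. Differentiate $\tau$ in $l_2$ at $l_2=0$ and integrate in $l$. Since $\pi$ is homogeneous of degree $\rho$, we find
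\[\pi=\kappa_1\bigl((l_0+l)^\rho-l^\rho\bigr)+\kappa_2\,l_0^{\rho-1}l+\kappa\,l_0^\rho,\qquad
\tau=\kappa_2(l_1^{\rho-1}l_2-l_2^{\rho-1}l_1).\]
For $\rho=2$ the middle term of $\pi$ is a combination of the other two. So we may assume that $\kappa_2=0$ unless $\mu=1$.

The sources $[K_1,X]$ for the following fields $X$ have these polynomials $\pi$:
\begin{equation}\label{table}
\begin{array}{l|l|l}
X&\mu&\pi\\ \hline
\pa_x^\mu\pa_y^\rho u&\text{any}&-2\bigl((l_0+l)^\rho-l^\rho-\delta_{\mu0}l_0^\rho\bigr)\\
K_i\,\pa_y^\rho w_0&2i+2&l_0^\rho\\
u_y\,\pa_y^{\rho-1}w_0&1&l_0^{\rho-1}l\\
Z_m\ \ (\rho=2)&2m+1&l_0l
\end{array}
\end{equation}
Note that $Z_0=u_y\pa_yw_0$. By the first and third rows, we can reach $\pi=\kappa l_0^\rho$.

Next put $k=q$. By (\ref{C}), the expression
\[C+\frac6q\bigl(P(p_1+p_2,p_3)+P(p_1,p_2)\bigr)=q^{\mu-1}\Theta(l_1,l_2,l)\]
is symmetric in $l_1$ and $l$. By (\ref{form}),
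\[\Theta=e(l_1,l_2)+6\kappa s^\rho+\chi s^{\rho-1}l,\]
where $q^{\mu-1}\chi=q^2\chi_2+\chi_0$ and $q^{\mu-1}e=q\eta+\psi(q,q)s^\rho+6P(p_1,p_2)/q$. The last expression changes sign under $\iota$, so
\[e(l_2,l_1)=(-1)^\mu e(l_1,l_2).\]
For even $\mu$ we have $\chi=0$ by parity. For $\rho\ge3$ we have $\chi=0$ because $\Theta$, being symmetric, has degree at most one in $l_1$. Finally, $\Theta(l_1,l_2,0)=\Theta(0,l_2,l_1)$ gives
\begin{equation}\label{sym}
e(l_1,l_2)+6\kappa s^\rho=\lambda\,l_2^\rho+\chi\,l_1l_2^{\rho-1}
\end{equation}
with a constant $\lambda$.

We can now dispose of $\kappa$. If $\mu=0$, then $\pi$ is symmetric, so $\kappa=0$. If $\mu\ge2$ is even, we use the second row of (\ref{table}). If $\mu$ is odd, we use the first row for $\rho=1$, and the first and fourth rows for $\rho=2$. If $\mu$ is odd and $\rho\ge3$, symmetrizing (\ref{sym}) gives $12\kappa s^\rho=\lambda(l_1^\rho+l_2^\rho)$, so $\kappa=0$.

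Thus we reach $\pi=0$. Then $k_1k_2$ divides $P$, that is, $G_1$ divides $S^{(2)}$. Subtracting a trivial source, we reach $S^{(2)}=0$.

\medskip
{\it Step 5: the cubic part.} Now $C=S^{(3)}$ at (\ref{pt}), and $\kappa=0$. From (\ref{sym}) and the parity of $e$ we get $\Theta=0$, unless $\mu$ is odd and $\rho=1$. In that case $\Theta=\chi(l_1-l_2+l)$.

To exclude this case, evaluate $[\bar K_2,\bar S]=[\bar K_1,\bar S_2]$ at (\ref{pt}) with the additional argument $p_0=(0,l_0)$. We have $S_2^{(3)}=\frac53(k^2+q^2)C$ at (\ref{pt}), including at $k=0$. Suppressing the arguments $k,q$ of $C$, we obtain
\begin{multline*}
k(k^2-q^2)S^{(3)}(p_0,p_1,p_2)+kq^2\bigl(C(l_1,l_2,l+l_0)-C(l_1,l_2,l)\bigr)\\
+qk^2\bigl(C(l_1+l_0,l_2,l)-C(l_1,l_2+l_0,l)\bigr)=0 .
\end{multline*}
At $k=q=1$ this polynomial identity reads $3\chi l_0=0$.

So in every case $C$ vanishes at $k=q$. By (\ref{form}), $C$ is then a linear combination of
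\begin{equation}\label{cub}
6(k^2-q^2)q^{2a-2}k^{2i+1}s^\rho\quad\text{and}\quad 6(k^2-q^2)q^{2a-2}s^{\rho-1}l,\qquad a\ge1,\ i\ge0 .
\end{equation}
Since $h_a^{(2)}(q,-q)=2q^{2a-2}$, these are the values at (\ref{pt}) of the cubic symbols of $[K_1,K_i\pa_y^\rho w_a]$ and $[K_1,u_y\pa_y^{\rho-1}w_a]$. These sources have no terms of lower degree. After subtracting them, $S^{(3)}$ vanishes at $k_1+k_2=0$ and is therefore divisible by $G_1$. A trivial source removes it.

\medskip
{\it Step 6: the remaining parts.} If $S$ starts in degree $d\ge4$, then so does $S_n$, and $G_1S_n^{(d)}=G_nS^{(d)}$. By Lemma \ref{cop}, $G_1$ divides $S^{(d)}$, so a trivial source removes this part. The process ends because $2d\le\mu+5$. This proves (iii).

\medskip
{\it Step 7: trivial sources.} The stated condition is sufficient by (\ref{Phim}). Conversely, suppose that a homogeneous expression (iii) is zero. Its linear part gives $b=c=0$. Subtracting a multiple of some $\Phi^mu_y$ from $F+X$, we may assume that $\alpha_{i01}=0$ and that $F$ has no term $u_y$. For fixed $\mu$ and $\rho$, the remaining entries of (\ref{table}) are linearly independent. Hence $F$ has no linear part, and the constants with $a=0$ and the $\zeta_m$ vanish. The quadratic part now gives $F^{(2)}=0$. Since the polynomials (\ref{cub}) are independent, all the other constants vanish. \eop

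\subsection{Genuinely $2+1$ dimensional couplings}

\begin{theorem}\label{red}
The coupling (\ref{coup}) with $S\in\cA_+$ is reducible if and only if $S$ differs from some $bu_y+c(3u_{xxy}+6uu_y)$ by a trivial source.
\end{theorem}
\pf In this proof, subscripts $x,t$ on $F$, $\sigma$ and $f$ denote derivatives of their coefficients. The substitution $v\mapsto v+F$ replaces $S$ by $S+F_t-[K_1,F]$. This operation on $F$ preserves the $y$-degree and treats the explicit variable $y$ as a parameter, which we fix. So reducibility means that $S=[K_1,F]-F_t$ for some $F$ of positive $y$-degree with coefficients depending on $x,t$. Then $F_x$ and $F_t$ solve
\begin{equation}\label{sy}
\sigma_t=[K_1,\sigma].
\end{equation}
It suffices to prove that every solution of positive $y$-degree is a constant multiple of $u_y$. For then $F=F_0+(cx-bt)u_y$ with $F_0\in\cA_+$, and such $F$ give exactly the stated sources.

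A solution without linear part is zero, because in its lowest-degree symbol the terms of highest order in the $k_i$ are annihilated by $G_1$. The linear symbol $f$ of any solution satisfies
\[f_t=3k^2f_x+3kf_{xx}+f_{xxx}.\]
Its leading coefficient in $k$ is therefore independent of $x$. So $\sigma\mapsto\sigma_x$ lowers the degree of $f$ in $k$, and some power of this map annihilates $\sigma$.

If $\sigma_x=0$, then $f_t=0$ and hence $\sigma_t=0$. The quadratic part of (\ref{sy}) then gives $f(k,l_1+l_2)=f(0,l_1)+f(k,l_2)$. So $f$ is a multiple of $l$, and $\sigma$ is a multiple of $u_y$. If $\sigma_x=cu_y$, then $\sigma_t$ is an $x$-independent solution with linear symbol $3ck^2l$, which forces $c=0$. Descending induction gives $\sigma_x=0$ for every solution. \eop

The sources (\ref{ex}) are multiples of $[K_1,X]$ for $X=u_yw_{0,y}$, $u_xw_{0,yy}$ and $Z_1$. By Theorems \ref{class} and \ref{red}, all three couplings are integrable and irreducible.

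A reducible system of order $N$ has a reducible first-order sub-system. Therefore Theorem \ref{all} with $X=K_i\pa_y^\nu w_a$, $\nu\ge2$, gives irreducible integrable couplings of the KdV equation of every order $N\ge1$. Theorem \ref{ham} gives Hamiltonian ones, for instance with $X=u_x\pa_y^3w_1$.

Irreducibility is also compatible with a local bi-Hamiltonian formulation. Let $J=\pa_x$, $M=\pa_x^3+4u\pa_x+2u_x$ and $H_n=\frac12\int h_{n+1}$, and let $L$ be the Lie derivative along $u_{yyy}$. Then $LJ=0$. Applying $L$ to $J\,\delta H_{n+1}/\delta u=M\,\delta H_n/\delta u$ gives
\[M\frac{\delta(H_{n-1}+\ve LH_n)}{\delta u}\equiv(J-\ve LM)\frac{\delta(H_n+\ve LH_{n+1})}{\delta u}\pmod{\ve^2}.\]
Modulo $\ve^2$, the operator $M+\lambda(J-\ve LM)=(1-\ve\lambda L)(M+\lambda J)$ is the image of $M+\lambda J$ under a linear substitution. Hence, by Theorem 2.2 of \cite{Ma}, the first-order perturbation operators of $J-\ve LM$ and $M$ form a local Hamiltonian pair. For $n=1$ we get the bi-Hamiltonian coupling (\ref{coup}) with $S=-18M(u_yu_{yy})$. This source has no linear part, and its $\pi$ is a nonzero multiple of $l_0l(l_0+l)$ with $\mu=2$. By the first row of (\ref{table}) and Theorem \ref{red}, the coupling is irreducible.

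\section{Concluding remarks}

We have enlarged the multi-scale theory of integrable couplings, and we have determined all first-order polynomial sources by which a second space variable can enter an integrable coupling of the KdV equation. The bi-scale coupling of \cite{MF,Ma} spans one direction in an infinite-dimensional space of nontrivial integrable sources.

The classification also governs the freedom at higher orders. Suppose that two perturbations of the pair $K_1,K_n$ each commute modulo $\ve^{N+1}$, and that they agree below order $N$. Their difference at order $N$ satisfies (\ref{coc}), so its part in $\cA_+$ is described by Theorem \ref{class}.

Some questions remain open. We have not determined which combinations involving $u_y\pa_y^\nu w_a$ or $Z_m$ extend to second order. Unlike the multi-scale construction, Theorem \ref{all} does not by itself supply a second Hamiltonian operator or a Lax pair. Finally, Steps 3 and 4 use the fact that $y$ is a scalar, and so a classification in $3+1$ dimensions would need further arguments.

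\small
\begin{thebibliography}{99}
\bibitem{Ma} W. X. Ma, {\it Integrable couplings of soliton equations by perturbations I. A general theory and application to the KdV hierarchy}, Methods Appl. Anal. {\bf 7} (2000), 21--56; arXiv:solv-int/9912004.
\bibitem{MF} W. X. Ma and B. Fuchssteiner, {\it The bi-Hamiltonian structure of the perturbation equations of the KdV hierarchy}, Phys. Lett. A {\bf 213} (1996), 49--55.
\bibitem{Ma2} W. X. Ma, {\it A bi-Hamiltonian formulation for triangular systems by perturbations}, arXiv:nlin/0112009.
\bibitem{Sak} S. Yu. Sakovich, {\it On integrability of a $(2+1)$-dimensional perturbed KdV equation}, J. Nonlinear Math. Phys. {\bf 5} (1998), 230--233.
\bibitem{MXZ} W. X. Ma, X. X. Xu and Y. F. Zhang, {\it Semi-direct sums of Lie algebras and continuous integrable couplings}, Phys. Lett. A {\bf 351} (2006), 125--130.
\bibitem{SZ} I. A. B. Strachan and D. Zuo, {\it Integrability of the Frobenius algebra-valued KP hierarchy}, arXiv:1511.05245.
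\bibitem{Ko} Y. Kodama, {\it Normal forms for weakly dispersive wave equations}, Phys. Lett. A {\bf 112} (1985), 193--196.
\bibitem{KM} Y. Kodama and A. V. Mikhailov, {\it Obstacles to asymptotic integrability}, in: Algebraic Aspects of Integrable Systems, Birkh\"auser, Boston, 1997, pp. 173--204.
\bibitem{BBL} T. Bargheer, N. Beisert and F. Loebbert, {\it Long-range deformations for integrable spin chains}, J. Phys. A {\bf 42} (2009), 285205.
\bibitem{SmZ} F. A. Smirnov and A. B. Zamolodchikov, {\it On space of integrable quantum field theories}, Nucl. Phys. B {\bf 915} (2017), 363--383.
\bibitem{CNT} R. Conti, S. Negro and R. Tateo, {\it Conserved currents and $T\bar T_s$ irrelevant deformations of 2D integrable field theories}, JHEP {\bf 11} (2019), 120.
\bibitem{LHJ} S. Y. Lou, X. Z. Hao and M. Jia, {\it Deformation conjecture: deforming lower dimensional integrable systems to higher dimensional ones by using conservation laws}, JHEP {\bf 03} (2023), 018.
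\bibitem{CZ} M. Casati and D. Zhang, {\it Multidimensional integrable deformations of integrable PDEs}, J. Phys. A {\bf 56} (2023), 505701.
\bibitem{SW} J. A. Sanders and J. P. Wang, {\it On the integrability of homogeneous scalar evolution equations}, J. Differential Equations {\bf 147} (1998), 410--434.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, {\it Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D {\bf 1} (1980), 192--202.
\bibitem{MNW} A. V. Mikhailov, V. Novikov and J. P. Wang, {\it Global results on the classification of two-component integrable evolutionary systems}, arXiv:2606.25802.
\bibitem{CCS} G. Carlet, M. Casati and S. Shadrin, {\it Normal forms of dispersive scalar Poisson brackets with two independent variables}, arXiv:1707.03703.
\bibitem{MN} A. Ya. Maltsev and S. P. Novikov, {\it On the local systems Hamiltonian in the weakly non-local Poisson brackets}, Physica D {\bf 156} (2001), 53--80.
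\end{thebibliography}
\end{document}
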